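\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Op}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Odr}{\mathcal{O}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\vk}{\varkappa}
\newcommand{\vs}{\varsigma}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\tH}{\widetilde{H}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\allowdisplaybreaks

\title{\textbf{Planar waveguide with twisted boundary conditions: exact equation for the point spectrum}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Laplacian in a strip of width $d$ with the Dirichlet condition on two opposite half-lines of the boundary and the Neumann condition on the other two, which overlap over a length $2\ell$. For every $\ell>0$ we reduce the eigenvalue problem to explicit scalar equations. They give optimal two-sided bounds for all discrete eigenvalues and for the critical lengths $\ell_n$ at which these eigenvalues appear. In particular, $\ell_n/d-n+1$ tends to an explicit constant $0.20738\ldots$ exponentially fast and from alternating sides. We find the asymptotics of the convergence radius of the series for an emerging eigenvalue. We also prove that the point spectrum is empty exactly for $\ell\leqslant\ell_1$, and that embedded eigenvalues exist for an infinite discrete set of lengths.
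\end{abstract}

\section{Introduction}

A change in the type of the boundary condition on a part of the wall of a quantum waveguide can create bound states. The best studied example is a strip with a Neumann window \cite{ESTV}, \cite{BEG}, \cite{B06}. As the window grows, its length passes through a sequence of critical values, and at each of them a new eigenvalue leaves the threshold of the essential spectrum.

Dittrich and K\v{r}\'{\i}\v{z} \cite{DK} introduced a twisted version of this model. The Dirichlet condition is imposed on the lower wall at one end of a strip of width $d$ and on the upper wall at the other end, and the Neumann parts overlap over a length $2\ell$. They showed that the first critical length obeys $0.08d<\ell_1<0.34d$ and found numerically $\ell_1\approx0.26d$. A shorter proof that $\ell_1>0$, with a weaker constant, was given in \cite{KK} together with a Hardy inequality for $\ell=0$. Briet, Dittrich and Krej\v{c}i\v{r}\'{\i}k \cite{BDK} proved that for $\ell=0$ there are no eigenvalues at all, embedded ones included, and explained why their commutator argument fails for $\ell>0$.

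The work closest to ours is that of Borisov and Cardone \cite{BC1}. They proved that there are infinitely many critical lengths $\ell_n$ and bounded them, as well as the eigenvalues $\Lambda_n(\ell)$, by the same quantities for an auxiliary waveguide with a window. In explicit terms their bounds give $(n-1)d\leqslant\ell_n\leqslant nd$ and the inequalities (\ref{old}) below. They also expanded each emerging eigenvalue in a convergent series in $\ell-\ell_n$, whose coefficients are expressed through solutions of a chain of boundary value problems. The critical lengths matter in the small-width limit too, where the effective operator depends on whether $\ell$ is critical \cite{BC2}.

In the present paper we solve the eigenvalue problem for this model. The results form three groups. The first is Theorem~\ref{thA}, which gives an explicit scalar equation for $\Lambda_n(\ell)$ and $\ell_n$, valid for all $n$ and $\ell$. The second consists of Theorems~\ref{thB} and~\ref{thC}, which sharpen the two main theorems of \cite{BC1}. We prove that
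\begin{equation*}
0.207<\frac{\ell_n}{d}-(n-1)<0.264,\qquad
\frac{\pi^2n^2}{4(\ell+nd-\ell_n)^2}<\Lambda_n(\ell)<\frac{\pi^2n^2}{4\big(\ell+\frac{2\ln2}{\pi}d\big)^2}.
\end{equation*}
The constants in the first estimate are best possible to three decimals. The two shifts of $\ell$ in the second are best possible for each $n$. We also find the asymptotics of $\ell_n$, a closed formula for the leading coefficient of the series from \cite{BC1}, and the asymptotics of its convergence radius. The third group is Theorem~\ref{thD}. It extends the absence of eigenvalues from $\ell=0$ to the optimal range $\ell\leqslant\ell_1$ and shows that embedded eigenvalues occur for some larger $\ell$.

We now comment on the technique and its origin. We start with mode matching and the modified residue calculus \cite{ML}. Evans \cite{Ev} used this method to construct trapped modes near a sufficiently long plate in an acoustic guide, which is the untwisted counterpart of our model. The leading approximation for large $\ell$ does not feel the twist, so the function $\beta$ in (\ref{beta}) is already familiar from that setting. Embedded modes at isolated parameter values were computed numerically for related guides in \cite{MLMZP}, \cite{LR}; a rigorous existence result for a cavity with a thin outlet is in \cite{ZLL}. The residue calculus leads to an infinite linear system that is easy to solve for large $\ell$. Our key observation is a sign property of residues, Lemma~\ref{lmH}, which solves it for every $\ell>0$ and confines the phase of the solution to an interval of length $\pi/2$. The Cauchy determinants and the differential equation in $\ell$ used afterwards are standard tools from the theory of reflectionless potentials and solitons \cite{KM}, \cite{Hi}.

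The results are stated in Section~\ref{secMain}. In Section~\ref{secAux} we study some auxiliary meromorphic functions, and in Section~\ref{secEq} we use them to derive the equation for the eigenvalues. The last three sections treat the estimates, the eigenvalues near the threshold, and the embedded eigenvalues.

\section{Setting of the problem and the main results}\label{secMain}

Let $\Pi:=\{x=(x_1,x_2):0<x_2<d\}$, and for $\ell>0$ let
\begin{equation*}
\gamma_\ell:=\{x:x_1>\ell,\ x_2=0\}\cup\{x:x_1<-\ell,\ x_2=d\}.
\end{equation*}
By $\Op_\ell$ we denote the self-adjoint operator in $L_2(\Pi)$ generated by the form $\|\nabla u\|^2_{L_2(\Pi)}$ on the functions in $W_2^1(\Pi)$ that vanish on $\gamma_\ell$. We put $E_1:=\pi^2/(4d^2)$. A function has \emph{parity} $\wp=\pm1$ if $u(-x_1,d-x_2)=\wp u(x)$. This symmetry commutes with $\Op_\ell$.

The known facts that we use are contained in \cite[Theorems 2.1--2.3]{BC1}.

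\begin{theorem}[Borisov, Cardone]\label{thBC}
The essential spectrum of $\Op_\ell$ is $[E_1,+\infty)$. There are numbers $0<\ell_1<\ell_2<\ldots$ such that the $n$-th discrete eigenvalue $\Lambda_n(\ell)$ exists exactly for $\ell>\ell_n$. It satisfies
\begin{equation}\label{old}
\frac{\pi^2(n-1)^2}{4\ell^2}<\Lambda_n(\ell)<\frac{\pi^2n^2}{4\ell^2}.
\end{equation}
For small $\e>0$,
\begin{equation}\label{series}
\Lambda_n(\ell_n+\e)=E_1-\mu_n^2(\e),\qquad\mu_n(\e)=\sum_{j=1}^\infty\mu_j^{(n)}\e^j,
\end{equation}
where the series converges and $\mu_1^{(n)}>0$.
\end{theorem}

From now on we fix the unit of length so that
\begin{equation*}
d=\frac\pi2,\qquad E_1=1.
\end{equation*}
For another width one replaces $\ell$ by $\pi\ell/(2d)$ and $\Lambda$ by $\Lambda/E_1$. The formulas in items 2 and 3 of Theorem~\ref{thB} and in Theorems~\ref{thC}, \ref{thD} are written so as to hold for every $d$.

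We write the spectral parameter as $k^2$, $k>0$. Let $J\geqslant1$ be an integer with $J-1\leqslant k<J$. For odd $J$ we also admit $k=J$. Let $\N$ be the set of even integers $j\geqslant J$. We put $\vs_j:=(-1)^{j/2}\wp$ for every even $j\geqslant0$, and
\begin{align*}
&\vk_j:=\sqrt{j^2-k^2},&& r_{mj}:=\frac{|\vk_m-\vk_j|}{\vk_m+\vk_j},&& m,j\geqslant J,\ m\neq j,\\
&\rho_j:=\prod_{m\geqslant J,\ m\neq j}r_{mj}^{(-1)^{m-1}},&& b_j:=\rho_j\E^{-2\vk_j\ell},&& j\in\N.
\end{align*}
Infinite products and alternating series are taken in the natural order of the index. For odd $J$, that is, for $k\in(0,1]\cup[2,3]\cup[4,5]\cup\ldots$, we define
\begin{align}
&\tau_\wp(z):=\sum_{I\subset\N}\ \prod_{j\in I}\Big(\vs_jb_j\frac{\vk_j-z}{\vk_j+z}\Big)\prod_{m,j\in I,\ m<j}r_{mj}^2,\label{tau}\\
&\Phi_\wp(\ell,k,t):=t\ell+\sum_{j\geqslant J}(-1)^{j-1}\arctan\frac t{\vk_j}-\arg\tau_\wp(\iu t),\qquad t>0.\label{Phi}
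\end{align}
Here $I$ runs over the finite subsets of $\N$, and the empty set contributes $1$. We set $\arctan(t/0):=\pi/2$. The argument is continuous in $t\geqslant0$ and vanishes at $t=0$. For $J=1$ and $t=k$ the sum in (\ref{Phi}) equals
\begin{equation}\label{beta}
\beta(k):=\sum_{j=1}^\infty(-1)^{j-1}\arcsin\frac kj.
\end{equation}

The first theorem determines the whole point spectrum.

\begin{theorem}\label{thA}
For every $\ell>0$ the following statements hold.
\begin{enumerate}
\item The series (\ref{tau}) converges absolutely for $\RE z\geqslant0$, and $\tau_\wp(0)>0$. For $t>0$ we have $\tau_\wp(\iu t)\neq0$ and
\begin{equation}\label{phase}
t\ell<\Phi_\wp(\ell,k,t)<t\ell+\frac\pi2,\qquad\frac{\p\Phi_\wp}{\p\ell}>0.
\end{equation}
\item Let $n\geqslant1$, $\wp=(-1)^{n-1}$ and $0<k<1$. Then $k^2=\Lambda_n(\ell)$ if and only if
\begin{equation}\label{sec}
k\ell+\beta(k)-\arg\tau_\wp(\iu k)=\frac{\pi n}2.
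\end{equation}
For $k=1$ the only positive root $\ell$ of (\ref{sec}) is $\ell_n$.
\item A number $k^2>0$ is an eigenvalue of $\Op_\ell$ if and only if $2p<k<2p+1$ for an integer $p\geqslant0$ and, for one of the signs $\wp$,
\begin{equation}\label{crit}
\exp\Big(2\iu\Phi_\wp\big(\ell,k,\sqrt{k^2-j^2}\big)\Big)=-\vs_j,\qquad j=0,2,\ldots,2p.
\end{equation}
This eigenvalue is simple, and its eigenfunction has parity $\wp$.
\end{enumerate}
\end{theorem}

Let $\rho_*$ be the value of $\rho_2$ for $k=J=1$. We shall see that $0.417<\rho_*<0.418$. We put
\begin{equation*}
c_*:=1-\frac2\pi\sum_{j=1}^\infty(-1)^{j-1}\arcsin\frac1j=0.20738\ldots,\qquad q_n:=\E^{-\sqrt3\pi\ell_n/d}.
\end{equation*}
The second theorem contains the estimates for the discrete spectrum.

\begin{theorem}\label{thB}
For every $n\geqslant1$ the following statements hold.
\begin{enumerate}
\item Let $\ell>\ell_n$, $k=\sqrt{\Lambda_n(\ell)}$ and $q=\E^{-2\vk_2\ell}$. Then $q<1/4$ and
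\begin{equation*}
k\ell+\beta(k)=\frac{\pi n}2+(-1)^{n-1}\frac{k\vk_2\rho_2}2\,q(1+\theta q),\qquad|\theta|\leqslant1.2.
\end{equation*}
\item We have $q_n<1/4$ and
\begin{equation}\label{ln}
\frac{\ell_n}d=n-1+c_*+(-1)^{n-1}\frac{\sqrt3\rho_*}\pi\,q_n(1+\theta_nq_n),\qquad|\theta_n|\leqslant1.2.
\end{equation}
The numbers $c_n:=\ell_n/d-n+1$ satisfy
\begin{gather*}
c_2<c_4<c_6<\ldots<c_*<\ldots<c_5<c_3<c_1,\\
0.2070<c_2<0.2071,\qquad0.263<c_1<0.264.
\end{gather*}
The number of discrete eigenvalues is $\lceil\ell/d-c_*\rceil$, unless $\ell$ lies in one of the exponentially short segments with the endpoints $\ell_n$ and $(n-1+c_*)d$.
\item For all $\ell>\ell_n$,
\begin{equation}\label{new}
\frac{\pi^2n^2}{4(\ell+nd-\ell_n)^2}<\Lambda_n(\ell)<\frac{\pi^2n^2}{4\big(\ell+\frac{2\ln2}\pi d\big)^2}.
\end{equation}
For no $n$ can $nd-\ell_n$ be replaced by a smaller constant, or $\frac{2\ln2}\pi d$ by a larger one.
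\end{enumerate}
\end{theorem}

The next theorem concerns the series (\ref{series}).

\begin{theorem}\label{thC}
The emerging eigenvalues have the following properties.
\begin{enumerate}
\item With $\wp=(-1)^{n-1}$ and $\tau_{\pm\wp}$ taken at $\ell=\ell_n$, $k=1$,
\begin{equation*}
\mu_1^{(n)}=E_1\frac{\tau_{-\wp}^2(0)}{\tau_\wp^2(0)}=E_1\big(1+4(-1)^{n-1}\rho_*q_n+\Odr(q_n^2)\big).
\end{equation*}
\item Let $R_n$ be the convergence radius of the series for $\mu_n(\e)$. As $n\to\infty$ with $j$ fixed,
\begin{equation*}
R_n\sim\frac{2d}{\pi^2n},\qquad\mu_j^{(n)}\sim\binom{1/2}j(2E_1)^j\ell_n^{j-1}.
\end{equation*}
\end{enumerate}
\end{theorem}

The last theorem deals with the embedded eigenvalues, that is, those in $[E_1,+\infty)$.

\begin{theorem}\label{thD}
The embedded eigenvalues have the following properties.
\begin{enumerate}
\item No operator $\Op_\ell$ has an eigenvalue in any of the segments $[(2p-1)^2E_1,(2p)^2E_1]$, $p\geqslant1$.
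\item For $\ell\leqslant d/3$ there are no embedded eigenvalues. The point spectrum of $\Op_\ell$ is empty if and only if $\ell\leqslant\ell_1$.
\item For each $L>0$ there are finitely many pairs $(\ell,\lambda)$ such that $\ell\leqslant L$ and $\lambda$ is an embedded eigenvalue of $\Op_\ell$.
\item Each subinterval of $(4E_1,9E_1)$ of positive length contains an eigenvalue of $\Op_\ell$ for some arbitrarily large values of $\ell$.
\end{enumerate}
\end{theorem}

Unlike (\ref{old}), the lower bound in (\ref{new}) is exact at the moment when the eigenvalue appears, and the upper bound reproduces two terms of the asymptotics as $\ell\to+\infty$. One question is left open. Above $16E_1$ the criterion (\ref{crit}) imposes at least three equations on the two unknowns $\ell$ and $k$. We expect that they have no solutions, but we do not prove this.

\section{Auxiliary meromorphic functions}\label{secAux}

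In this section we prove item 1 of Theorem~\ref{thA}. By $C_N$ we denote the circle $|z|=N+\frac12$, where $N$ is a large integer. We let
\begin{equation*}
P(z):=\prod_{j\geqslant J}\Big(\frac{\vk_j-z}j\Big)^{(-1)^{j-1}},\qquad S(z):=\frac{P(z)}{P(-z)}.
\end{equation*}
The logarithm of the $j$-th factor is $(-1)^jz/j+\Odr(j^{-2})$. Hence $P$ is meromorphic, with simple zeros $\vk_j$ for odd $j$ and simple poles $\vk_j$ for even $j$.

\begin{lemma}\label{lmP}
As $z\to\infty$ at a distance at least $1/2$ from the positive integers, $|P(z)|\asymp|z|^{1/2}$ for odd $J$ and $|P(z)|\asymp|z|^{-1/2}$ for even $J$. The poles of $S$ are the points $\vk_j$ with even $j$ and the points $-\vk_j\neq0$ with odd $j$. All its residues have the sign $(-1)^{J-1}$. For $j\in\N$ the residue at $\vk_j$ is
\begin{equation*}
s_j=(-1)^{J-1}2\vk_j\rho_j,\qquad\text{and}\qquad0<\rho_j\leqslant1.
\end{equation*}
\end{lemma}

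\begin{proof}
If each $\vk_j$ is replaced by $j$, the product $P$ becomes a constant multiple of
\begin{equation*}
\Big(\Gamma\big(\tfrac{J+1-z}2\big)\Big/\Gamma\big(\tfrac{J-z}2\big)\Big)^{(-1)^{J-1}}.
\end{equation*}
This function has the stated growth by the Stirling and reflection formulas. Since $|\vk_j-j|\leqslant k^2/j$, the replacement changes $\ln P$ by $\Odr\big(\sum_jj^{-1}|j-z|^{-1}\big)=o(1)$.

The function $S$ is the product of the factors $\big(\frac{\vk_m-z}{\vk_m+z}\big)^{(-1)^{m-1}}$. At a pole $\pm\vk_j$ the $j$-th factor has the residue $(-1)^{j-1}2\vk_j$, and exactly $j-J$ of the other factors are negative. This gives the signs and the formula for $s_j$. Finally, $r_{mj}\leqslant1$ grows as $m$ moves away from $j$ on either side. So $\rho_j$ is a product of the ratios $r_{j\pm1,j}/r_{j\pm2,j}$, $r_{j\pm3,j}/r_{j\pm4,j}$, \ldots, and possibly of $r_{Jj}$, none of which exceeds $1$.
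\end{proof}

For odd $J$ it is convenient to use $\mu:=\vk_J\in[0,\sqrt{2J-1}]$ as the parameter instead of $k$.

\begin{lemma}\label{lmAn}
Let $J$ be odd. The function $\tau_\wp(z)$ is holomorphic in $(\ell,z,\mu)$ for $\RE\ell>0$, $\RE z>-1$ and $\mu$ in a complex neighborhood of $[0,\sqrt{2J-1}]$. As $\RE\ell\to+\infty$ with $|\IM\ell|\leqslant1$, we have $\tau_\wp(z)=1+\Odr(\E^{-\RE\ell})$ uniformly in $z$ and $\mu$.
\end{lemma}

\begin{proof}
In a small convex neighborhood of the segment the functions $\vk_j=\sqrt{j^2-J^2+\mu^2}$, $j>J$, are holomorphic and satisfy $\vk_j=j+\Odr(1/j)$, $\RE\vk_j>3/2$, $|\arg\vk_j|<\pi/4$. Thus $r_{mj}=|m^2-j^2|(\vk_m+\vk_j)^{-2}$ is holomorphic, with $|r_{mj}|\leqslant1$ for $m,j>J$. Moreover,
\begin{equation}\label{drho}
\frac{\p\ln r_{mj}}{\p\mu}=-\frac{2\mu}{\vk_m\vk_j},\qquad
\frac{\p\ln\rho_j}{\p\mu}=-\frac2{\vk_j}\sum_{m\geqslant J,\ m\neq j}(-1)^{m-1}\frac\mu{\vk_m},
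\end{equation}
where $\mu/\vk_J=1$. The last series converges uniformly and is bounded uniformly in $j$. Hence the $\rho_j$ extend to uniformly bounded holomorphic functions. The series (\ref{tau}) is majorized termwise by the expansion of $\prod_j(1+C|b_j|)$, and both statements follow.
\end{proof}

We put $a_j:=\vs_js_j\E^{-2\vk_j\ell}$. Let $\M_\wp$ be the linear space of functions
\begin{equation}\label{H}
H(z)=c+\sum_{j\in\N}\frac{h_j}{z+\vk_j}\qquad\text{such that}\qquad h_j=a_jH(\vk_j),\quad j\in\N,
\end{equation}
where $c$ and $h_j$ are real and $\sum h_j^2<\infty$. For such a function $h_j$ decays exponentially.

\begin{lemma}\label{lmH}
If $H\in\M_\wp$ and $c=0$, then $H=0$. There is exactly one $H_\wp\in\M_\wp$ with $c=1$. For odd $J$ we have $\tau_{\pm\wp}(0)>0$ and
\begin{equation}\label{Htau}
H_\wp(z)=\frac{\tau_\wp(z)}{\tau_{-\wp}(0)},\qquad\IM\big(S(\iu t)H_\wp^2(\iu t)\big)<0\quad\text{for}\quad t>0.
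\end{equation}
\end{lemma}

\begin{proof}
Let $H\in\M_\wp$ and $G:=SH^2$. Since $S(z)S(-z)=1$, for even $j$ the function $S$ vanishes at $-\vk_j$ with the derivative $-1/s_j$. Therefore all poles of $G$ are simple. Let $g_j$ be the sum of its residues at $\pm\vk_j$. For even $j$,
\begin{equation*}
g_j=s_jH^2(\vk_j)-\frac{h_j^2}{s_j}=s_jH^2(\vk_j)\big(1-\E^{-4\vk_j\ell}\big).
\end{equation*}
For odd $j$ the number $g_j$ is $H^2(-\vk_j)$ times the residue of $S$. By Lemma~\ref{lmP},
\begin{equation*}
(-1)^{J-1}g_j\geqslant0\qquad\text{for all}\quad j\geqslant J,
\end{equation*}
and $S$ is uniformly bounded on the circles $C_N$. If $c=0$, then $G=\Odr(z^{-2})$ on these circles, so $\sum g_j=0$. Then every $g_j$ vanishes. Hence $H(\vk_j)=0$ and $h_j=0$ for $j\in\N$, that is, $H=0$.

The conditions in (\ref{H}) read $(\mathrm I-K)h=ca$, where $K_{jm}=a_j/(\vk_j+\vk_m)$. The norms of the rows of $K$ are summable, so $K$ is a trace class operator in $l_2$. We have just shown that $\mathrm I-K$ is injective. It is therefore invertible, and $H_\wp$ exists and is unique.

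Let $J$ be odd, so that $a_j=2\vk_j\vs_jb_j$. The formula for the determinant of a rank one perturbation gives
\begin{equation*}
H_\wp(z)=\frac{\det(\mathrm I+K(z))}{\det(\mathrm I-K)},\qquad
K_{jm}(z):=\frac{a_j}{z+\vk_m}-K_{jm}=\frac{a_j(\vk_j-z)}{(\vk_j+\vk_m)(\vk_m+z)}.
\end{equation*}
We expand both determinants in principal minors and use the Cauchy identity
\begin{equation*}
\det\Big(\frac1{\vk_j+\vk_m}\Big)_{j,m\in I}=\prod_{j\in I}\frac1{2\vk_j}\prod_{m,j\in I,\ m<j}r_{mj}^2.
\end{equation*}
The numerator becomes $\tau_\wp(z)$ and the denominator becomes $\tau_{-\wp}(0)$. The latter is real, never vanishes, and tends to $1$ as $\ell\to+\infty$. So it is positive, for either sign $\wp$.

Integrating $G(z)/(z^2+t^2)$ over $C_N$ for $H=H_\wp$ and letting $N\to\infty$, we get
\begin{equation*}
\IM G(\iu t)=-t\sum_{j\geqslant J}\frac{g_j}{\vk_j^2+t^2}.
\end{equation*}
If all $g_j$ vanished, we would have $H_\wp(\vk_j)=h_j=0$ for $j\in\N$, which contradicts $c=1$.
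\end{proof}

\begin{lemma}\label{lmPhi}
Item 1 of Theorem~\ref{thA} holds. Moreover, for odd $J$ and $t>0$,
\begin{equation}\label{W}
\RE\big(H_\wp(\iu t)\overline{H_{-\wp}(\iu t)}\big)=1,\qquad\frac{\p\Phi_\wp}{\p\ell}=\frac t{|H_\wp(\iu t)|^2}.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{Htau}) we have $\tau_\wp(\iu t)\neq0$. Let $\vartheta:=\Phi_\wp-t\ell$. Then $S(\iu t)H_\wp^2(\iu t)=|H_\wp(\iu t)|^2\E^{-2\iu\vartheta}$, so $\sin2\vartheta>0$ for all $t>0$. If $k<J$, then $\vartheta\to0$ as $t\to0$, and hence $0<\vartheta<\pi/2$. By continuity in $k$ and the inequality $\sin2\vartheta>0$, the same is true for $k=J$.

We write $H:=H_\wp$ and $\tH:=H_{-\wp}$. The residues of $\tH$ are $\widetilde h_j=-a_j\tH(\vk_j)$. The vector $h=(\mathrm I-K)^{-1}a$ depends smoothly on $\ell$ and $\mu$, and by (\ref{H}) its derivatives decay exponentially in $j$. Consider $D:=\p_\ell H-z(H-\tH)$. This is a constant $w:=\sum(\widetilde h_j-h_j)$ plus a series of simple fractions as in (\ref{H}). Since $\p_\ell a_j=-2\vk_ja_j$, its residue at $-\vk_j$ is
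\begin{equation*}
\p_\ell h_j+\vk_j(h_j-\widetilde h_j)=a_j\big(\p_\ell H-\vk_jH+\vk_j\tH\big)(\vk_j)=a_jD(\vk_j).
\end{equation*}
Thus $D\in\M_\wp$, and $D=wH$ by Lemma~\ref{lmH}. Applying the same argument to $-\wp$, we obtain
\begin{equation*}
\p_\ell H=(z+w)H-z\tH,\qquad\p_\ell\tH=(z-w)\tH-zH.
\end{equation*}
At $z=\iu t$ this gives $\p_\ell(H\overline{\tH})=\iu t(|H|^2-|\tH|^2)$. So $\RE(H\overline{\tH})$ does not depend on $\ell$, and its limit as $\ell\to+\infty$ is $1$. Finally, $\p_\ell\arg H=t-t\RE(\tH/H)=t-t|H|^{-2}$.
\end{proof}

\section{Equation for the eigenvalues}\label{secEq}

Here we complete the proof of Theorem~\ref{thA}. In Lemmas~\ref{lmMatch} and~\ref{lmRed} we assume $J-1\leqslant k<J$. It suffices to consider real functions $u$ of a fixed parity $\wp$. We expand them as
\begin{equation}\label{four}
u=\sum_{j=0,2,4,\ldots}u_j(x_1)\cos jx_2,\quad|x_1|<\ell,\qquad
u=\sum_{m=1,3,5,\ldots}v_m(x_1)\sin mx_2,\quad x_1>\ell.
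\end{equation}
The parity determines $u$ for $x_1<-\ell$ and requires $u_j(-x_1)=\vs_ju_j(x_1)$.

\begin{lemma}\label{lmMatch}
A function of parity $\wp$ belongs to the kernel of $\Op_\ell-k^2$ if and only if both series (\ref{four}) converge in $W_2^1$ on their domains, $u_j''=(j^2-k^2)u_j$, $v_m''=(m^2-k^2)v_m$, and for all odd $m$
\begin{equation}\label{match}
\frac\pi4v_m(\ell)=\sum_j\frac{m\,u_j(\ell)}{m^2-j^2},\qquad\frac\pi4v_m'(\ell)=\sum_j\frac{m\,u_j'(\ell)}{m^2-j^2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\int_0^d\cos jx_2\sin mx_2\,dx_2=m/(m^2-j^2)$. So the first identities in (\ref{match}) say that the two traces at $x_1=\ell$ agree. Together with the convergence, this means that $u$ lies in the form domain.

Consider the identity $(\nabla u,\nabla\varphi)=k^2(u,\varphi)$. For test functions vanishing at $x_1=\pm\ell$ it is equivalent to the differential equations. Given these, for $\varphi=\eta(x_1)\sin mx_2$ with $\eta\in W_2^1(\mathbb R)$ supported in $x_1>0$, termwise integration by parts turns it into the second identity in (\ref{match}).

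No further test functions are needed. By a partition of unity and the symmetry, we may take $\varphi$ supported in $x_1>0$. We reflect its restriction to $x_1>\ell$ evenly in the line $x_1=\ell$ and cut the result off near $x_1=\ell/2$. The new function $\widetilde\varphi$ vanishes on $x_2=0$, so its series in $\sin mx_2$ converges in $W_2^1(\Pi)$. The difference $\varphi-\widetilde\varphi$ vanishes at $x_1=\pm\ell$.
\end{proof}

We collect the Cauchy data of the $u_j$ in one function,
\begin{equation}\label{F}
F(z):=\sum_{j=0,2,4,\ldots}\frac{u_j'(\ell)+zu_j(\ell)}{z^2+k^2-j^2}=:V(z^2)+zU(z^2).
\end{equation}
The right-hand sides in (\ref{match}) are $mU(m^2-k^2)$ and $mV(m^2-k^2)$. Given the differential equations and (\ref{match}), the remaining conditions on the individual coefficients take the following form.
\begin{enumerate}
\item[(a)] For odd $m\geqslant J$, the function $v_m$ is square integrable if and only if $F(\vk_m)=0$. For odd $m<J$ it is square integrable only if it vanishes. This means that $F(z)/(z^2+k^2-m^2)$ is regular at the zeros of the denominator.
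\item[(b)] For $j\in\N$ the parity condition says that $u_j=B_j(\E^{\vk_j(x_1-\ell)}+\vs_j\E^{-\vk_j(x_1+\ell)})$ with a constant $B_j$. Equivalently, the $j$-th term of (\ref{F}) is
\begin{equation*}
B_j\Big(\frac1{z-\vk_j}+\frac{\vs_j\E^{-2\vk_j\ell}}{z+\vk_j}\Big).
\end{equation*}
\item[(c)] For even $j<J$ the parity condition says that $\E^{-z\ell}F(z)+\vs_j\E^{z\ell}F(-z)$ is regular at the zeros of $z^2+k^2-j^2$. This follows from
\begin{equation*}
\E^{-z\ell}\big(u_j'(\ell)+zu_j(\ell)\big)=u_j'(0)+zu_j(0)-(z^2+k^2-j^2)\int_0^\ell\E^{-zs}u_j(s)\,ds.
\end{equation*}
\end{enumerate}
Under (a) and (b), the series (\ref{four}) converge in $W_2^1$ if and only if
\begin{equation}\label{energy}
\sum_jjB_j^2<\infty,\qquad\sum_mm\,v_m^2(\ell)<\infty.
\end{equation}

\begin{lemma}\label{lmRed}
An eigenfunction of parity $\wp$ with the eigenvalue $k^2$ exists if and only if $J=2p+1$ is odd, $k>2p$, and (\ref{crit}) holds. It is unique up to a factor.
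\end{lemma}

\begin{proof}
We introduce the even rational function
\begin{equation*}
Q(z):=\prod_{j=0}^{J-1}(z^2+k^2-j^2)^{(-1)^{j-1}}.
\end{equation*}
On the set described in Lemma~\ref{lmP} we have $|QP|\asymp|z|^{-3/2}$ for odd $J$ and $|QP|\asymp|z|^{-1/2}$ for even $J$.

Let $u$ be an eigenfunction. By (\ref{match}) it is determined by $F$, so $F\neq0$. On the circles $C_N$ we have $\sum_jj^{-1}|z\mp\vk_j|^{-2}=\Odr(|z|^{-1})$. We apply the Cauchy--Schwarz inequality and (\ref{energy}) to the tail of (\ref{F}) and obtain $F=o(|z|^{-1/2})$ on these circles.

Let $H:=F/(QP)$. By (a), its only possible singularities are simple poles at $-\vk_j$, $j\in\N$. By (b), its residues decay exponentially and satisfy
\begin{equation*}
h_jP(-\vk_j)=\vs_j\E^{-2\vk_j\ell}H(\vk_j)\operatorname*{res}_{z=\vk_j}P(z),
\end{equation*}
which is $h_j=a_jH(\vk_j)$. On $C_N$ the entire function $H-\sum h_j/(z+\vk_j)$ is $o(|z|)$ for odd $J$ and $o(1)$ for even $J$. Hence it is a constant $c$, and $H\in\M_\wp$. For even $J$ we get $c=0$, and Lemma~\ref{lmH} gives $F=0$, a contradiction. Thus $J=2p+1$ and $F=cQPH_\wp$, which proves the uniqueness.

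We put $f(z):=\E^{-z\ell}P(z)H_\wp(z)$. Then $f(0)>0$ and
\begin{equation*}
f(\pm\iu t)=|f(\iu t)|\,\E^{\mp\iu\Phi_\wp(\ell,k,t)}\neq0,\qquad t>0.
\end{equation*}
Condition (c) says that $f(z)+\vs_jf(-z)$ vanishes at the zeros of $z^2+k^2-j^2$, counting multiplicity. For $j<k$ this is (\ref{crit}). For $j=k=2p$ it requires $f(0)=0$ or $f'(0)=0$. Neither is possible, since $f'(0)/f(0)=-\lim_{t\to0}\Phi_\wp/t\leqslant-\ell$ by (\ref{phase}).

Conversely, suppose the conditions of the lemma hold, and let $F:=QPH_\wp$. This function is real on the real axis, has only simple poles, and is $\Odr(|z|^{-3/2})$ on $C_N$. So it is the sum of its principal parts, and it has the form (\ref{F}) with some real numbers $u_j(\ell)$, $u_j'(\ell)$. Integration over the circle $|z-j|=1/2$ shows that its residue at $\vk_j$ is $B_j=\Odr(j^{-3/2})$. We define $u_j$ by these Cauchy data, and $v_m$ by the Cauchy data (\ref{match}). Conditions (a), (b), (c) hold by the choice of $QP$, by (\ref{H}), and by (\ref{crit}), respectively. For odd $m\geqslant J$ the values $H_\wp(-\vk_m)$ are bounded, because $|\vk_j-\vk_m|\geqslant1$. Hence
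\begin{equation*}
v_m(\ell)=-\frac{2mF(-\vk_m)}{\pi\vk_m}=\Odr(m^{-3/2}).
\end{equation*}
Thus (\ref{energy}) holds, and Lemma~\ref{lmMatch} shows that $u$ is an eigenfunction.
\end{proof}

If (\ref{crit}) with $j=0$ held for both signs $\wp$, the number $H_1(\iu k)\overline{H_{-1}(\iu k)}$ would be purely imaginary, contrary to (\ref{W}). So all eigenvalues are simple, and item 3 of Theorem~\ref{thA} is proved.

For $0<k<1$ the criterion says that (\ref{sec}) holds for an integer $n$ with $\wp=(-1)^{n-1}$. By (\ref{phase}) we then have $\pi(n-1)/2<k\ell<\pi n/2$, and (\ref{old}) shows that the eigenvalue $k^2$ has the number $n$. Letting $\ell\to\ell_n+0$, we get (\ref{sec}) with $k=1$ and $\ell=\ell_n$. There is no other root, since $\p_\ell\Phi_\wp>0$. This completes the proof of Theorem~\ref{thA}.

\section{Estimates for the critical lengths and the eigenvalues}

In this section we prove Theorem~\ref{thB}. Throughout, $J=1$, $0<k\leqslant1$ and $\mu=\sqrt{1-k^2}$.

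\begin{lemma}\label{lmNum}
The numbers $\rho_j$ decrease in $j$ and increase in $k$. For $k=1$,
\begin{equation*}
0.417<\rho_2<0.418,\qquad0.114<\rho_4<0.115,\qquad1.245040<\beta(1)<1.245044.
\end{equation*}
\end{lemma}

\begin{proof}
The Euler products give $P(z)P(-z)=\frac{\pi\zeta}2\cot\frac{\pi\zeta}2$ with $\zeta^2=z^2+k^2$. Taking the residue at $\vk_j$, we find
\begin{equation*}
\rho_j=\frac{j^2}{2\vk_j^2P^2(-\vk_j)}.
\end{equation*}
For $z>0$ the logarithmic derivative of $P(-z)$ is $\sum(-1)^{m-1}/(\vk_m+z)>0$, and $j/\vk_j$ decreases in $j$. This gives the monotonicity in $j$. The monotonicity in $k$ follows from (\ref{drho}), which implies
\begin{equation}\label{drho2}
0\leqslant-\frac{\p\ln\rho_j}{\p\mu}\leqslant\frac2{\vk_j}\Big(1+\frac\mu{\vk_j}\Big)\leqslant\frac2{\sqrt3}+\frac{2\mu}3.
\end{equation}

For $k=1$ the numbers $\beta(1)-\ln2$, $-\ln\rho_2$ and $-\ln\rho_4-\ln(r_{24}/r_{34})$ are the sums $\sum(-1)^{m-1}x_m$ with, respectively,
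\begin{gather*}
x_m=\arcsin\frac1m-\frac1m,\quad m\geqslant1;\\
x_m=2\artanh\sqrt{\frac3{m^2-1}},\quad m\geqslant3;\qquad x_m=2\artanh\sqrt{\frac{15}{m^2-1}},\quad m\geqslant5.
\end{gather*}
In each case $x_m$ is a power series in $1/m$ with nonnegative coefficients and no constant term. Hence for $m\geqslant9$ we have $x_m=\int s^{m-9}\,d\nu(s)$ with a finite positive measure $\nu$ on $(0,1)$. Since $\frac1{1+s}=\frac{3-s}4+\frac{(1-s)^2}{4(1+s)}$, we get
\begin{equation*}
\sum_{m\geqslant9}(-1)^{m-1}x_m=\frac{3x_9-x_{10}}4+\theta(x_9-2x_{10}+x_{11}),\qquad\frac18\leqslant\theta\leqslant\frac14.
\end{equation*}
The estimates now follow from $\ln(r_{24}/r_{34})\approx0.8963$ and the rounded values below.
\begin{equation*}
\begin{array}{c|cccc}
&\text{sum over }m\leqslant8&x_9&x_{10}&x_{11}\\\hline
\beta(1)&0.5517600&0.0002299&0.0001674&0.0001257\\
\rho_2&0.66606&0.39225&0.35174&0.31890\\
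\rho_4&0.77517&0.92720&0.82183&0.73900
\end{array}
\end{equation*}
\end{proof}

We put $\delta_\wp(\ell,k):=\wp k^{-1}\arg\tau_\wp(\iu k)$. Then equation (\ref{sec}) reads
\begin{equation}\label{sec2}
\frac{nd}k-\ell=\frac{\beta(k)}k-\wp\,\delta_\wp(\ell,k).
\end{equation}
We also put $\alpha_j:=\arcsin(k/j)$, so that $(\vk_j-\iu k)/(\vk_j+\iu k)=\E^{-2\iu\alpha_j}$.

\begin{lemma}\label{lmEst}
Let $\ell\geqslant0.41$ and $q=\E^{-2\vk_2\ell}$. Then $q<1/4$, $|\tau_\wp(\iu t)-1|\leqslant0.12$ for real $t$, and
\begin{equation*}
\delta_\wp(\ell,k)=\frac{\vk_2\rho_2}2\,q(1+\theta q),\quad|\theta|\leqslant1.2,\qquad0<\delta_\wp(\ell,k)<\frac q2.
\end{equation*}
\end{lemma}

\begin{proof}
Since $\sqrt3\leqslant\vk_2\leqslant2$, we have $q<1/4$ and $\E^{-4\ell}\leqslant\min\{q,1/5\}$. Lemma~\ref{lmNum} and the inequality $\vk_{j+2}-\vk_j\geqslant2$ give
\begin{equation}\label{b}
b_2\leqslant0.418q,\qquad b_{j+2}\leqslant\E^{-4\ell}b_j\leqslant\frac{b_j}5,\qquad\sum_{j\geqslant4}b_j\leqslant\frac54\cdot\frac{0.115q}5\leqslant0.029q.
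\end{equation}
Therefore
\begin{equation}\label{prod}
|\tau_\wp(\iu t)-1|\leqslant\prod_j(1+b_j)-1\leqslant\E^{0.447q}-1\leqslant0.48q\leqslant0.12.
\end{equation}
In particular, $\arg\tau_\wp(\iu t)$ is the principal value.

Let $y_j:=b_j\sin2\alpha_j=2k\vk_jb_j/j^2$. Then $y_{j+2}\leqslant y_j/5$, and $y_4\leqslant0.56qy_2$ because $\vk_4\leqslant\sqrt5\vk_2$. The one-element sets $I$ contribute $y_2-y_4+y_6-\ldots\in[y_2-y_4,y_2]$ to $\wp\IM\tau_\wp(\iu k)$. Since $|\sin\sum_I2\alpha_j|\leqslant\sum_I\sin2\alpha_j$, the modulus of the contribution of the larger sets is at most
\begin{equation*}
\sum_jy_j\Big(\prod_{m\neq j}(1+b_m)-1\Big)\leqslant0.03qy_2+0.12\cdot\frac54y_4\leqslant0.12qy_2.
\end{equation*}
Together with (\ref{prod}), this shows that $X:=\wp\IM\tau_\wp(\iu k)/\RE\tau_\wp(\iu k)$ satisfies
\begin{equation*}
(1-1.16q)y_2\leqslant X\leqslant(1+0.7q)y_2<\frac{kq}2.
\end{equation*}
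It remains to use $k\delta_\wp=\arctan X\in[X-X^3/3,X]$ and $X^2/3\leqslant q/48$.
\end{proof}

\begin{lemma}\label{lmL1}
The first critical length satisfies $0.263d<\ell_1<0.264d$.
\end{lemma}

\begin{proof}
Let $k=1$ and $\wp=1$. By Lemma~\ref{lmNum},
\begin{align*}
&0.09968<b_2<0.09993,\quad0.00464<b_4<0.00469&&\text{for}\quad\ell=0.263d,\\
&0.09914<b_2<0.09939,\quad0.00459<b_4<0.00464&&\text{for}\quad\ell=0.264d.
\end{align*}
In both cases $\ell>0.41$, $b_6<0.00087$ and $\sum_{j\geqslant6}b_j<0.0011$. We write
\begin{equation*}
\tau_1(\iu)=1-b_2\frac{1-\iu\sqrt3}2+b_4\frac{7-\iu\sqrt{15}}8+R.
\end{equation*}
The one-element sets contribute to $R$ a number of modulus less than $0.0011$, whose imaginary part lies between $0$ and $y_6<0.0003$. As $r_{24}^2<0.146$, the larger sets contribute in modulus at most
\begin{equation*}
0.146\,b_2b_4+(1+b_2)(1+b_4)(\E^{0.0011}-1)-0.0011<0.0002.
\end{equation*}
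Thus $|R|<0.0013$ and $-0.0002<\IM R<0.0005$. For $\ell=0.263d$ we obtain
\begin{equation*}
\arg\tau_1(\iu)>\arctan\frac{0.0838}{0.9556}>0.0874>\ell+\beta(1)-\frac\pi2,
\end{equation*}
while for $\ell=0.264d$
\begin{equation*}
\arg\tau_1(\iu)<\frac{0.0844}{0.953}<0.0889<\ell+\beta(1)-\frac\pi2.
\end{equation*}
So the root of (\ref{sec}) with $n=k=1$ lies between these two values.
\end{proof}

Since $\ell_n\geqslant\ell_1>0.41$, Lemma~\ref{lmEst} applies to all discrete eigenvalues and all critical lengths. Substituting it into (\ref{sec2}), we get item 1 of Theorem~\ref{thB} and formula (\ref{ln}).

The lemma also gives $|c_n-c_*|d<q_n/2<1/8$, so $\ell_{n+1}-\ell_n>1$. By (\ref{ln}), the difference $c_n-c_*$ has the sign $(-1)^{n-1}$, and
\begin{equation*}
\frac{|c_{n+1}-c_*|}{|c_n-c_*|}\leqslant\frac{1.3}{0.7}\,\E^{-2\sqrt3}<1.
\end{equation*}
This proves the ordering of the $c_n$. By (\ref{phase}) we have $(n-1)d<\ell_n<nd$. Hence $q_2<0.0044$ and $0.2059<c_2<c_*$. In turn, $0.00140<q_2<0.00142$, and (\ref{ln}) gives $0.2070<c_2<0.2071$. The number of discrete eigenvalues is $\#\{n:\ell_n<\ell\}$, and $\#\{n:(n-1+c_*)d<\ell\}=\lceil\ell/d-c_*\rceil$. Item 2 is proved.

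\begin{lemma}
Item 3 of Theorem~\ref{thB} holds.
\end{lemma}

\begin{proof}
Let $\ell>\ell_n$ and $k=\sqrt{\Lambda_n(\ell)}$, and let $\omega$ be the common value of the two sides of (\ref{sec2}). Then $k=nd/(\ell+\omega)$, and (\ref{new}) is equivalent to
\begin{equation*}
\ln2<\omega<nd-\ell_n.
\end{equation*}
We have $\omega\to nd-\ell_n$ as $\ell\to\ell_n+0$. As $\ell\to+\infty$, we have $k\to0$ and $\omega\to\ln2$. So neither constant can be improved.

Expanding the arcsines, we see that $\beta(k)/k$ is a power series in $k^2$ with positive coefficients, and that $\beta(k)/k\geqslant\ln2+k^2/7$. Suppose $\omega\leqslant\ln2$. Then $\delta_\wp(\ell,k)\geqslant k^2/7$ and $\ell\geqslant(d-\ln2)/k$. The second inequality gives $q\leqslant\E^{-3/k}\leqslant2k^2/9$. Hence $\delta_\wp(\ell,k)<k^2/9$, a contradiction.

Now suppose $\omega\geqslant nd-\ell_n$. By (\ref{sec2}) this implies
\begin{equation}\label{contra}
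\ell-\ell_n\leqslant nd\Big(\frac1k-1\Big),\qquad g(\mu):=\beta(1)-\frac{\beta(k)}k\leqslant\big|\delta_\wp(\ell,k)-\delta_\wp(\ell_n,1)\big|.
\end{equation}
The function $g$ increases in $\mu$. For $\mu\leqslant1/4$ we have $1-k\leqslant1/k-1\leqslant0.53\mu^2$. The alternating series for $\beta(1)-\beta(k)$ has decreasing terms, and we keep the first two:
\begin{equation}\label{g}
g(\mu)\geqslant\arcsin\mu-\frac{1-k}{\sqrt3}-\beta(1)\Big(\frac1k-1\Big)\geqslant\mu-\mu^2\geqslant\frac34\mu,\qquad\mu\leqslant\frac14.
\end{equation}

If $\mu\geqslant1/(4n)$, then $g(\mu)\geqslant3/(16n)$. Both values of $\delta_\wp$ in (\ref{contra}) lie in $(0,q_n/2)$. Also $q_n<1/(4n)$, because $q_1<1/4$ and $q_n<\E^{-\sqrt3\pi(n-1)}$. This contradicts (\ref{contra}).

Let $\mu<1/(4n)$. Then $\ell-\ell_n\leqslant0.21\mu$ and $\ell_n\mu<\pi/8$. We compare the terms of $\tau_\wp(\iu k)$ at the points $(\ell_n,1)$ and $(\ell,k)$. Their moduli are not larger at the second point. By (\ref{drho}), (\ref{drho2}) and $\vk_j\geqslant\sqrt3j/2$, the four quantities
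\begin{equation*}
\ln\rho_j,\qquad\sum_{m\in I,\ m<j}\ln r_{mj}^2,\qquad2\vk_j\ell,\qquad2\alpha_j
\end{equation*}
change by at most
\begin{equation*}
\frac{2\mu}{\sqrt3}+\frac{\mu^2}3,\qquad\frac{2\mu^2}3,\qquad2j(\ell-\ell_n)+\frac{\ell_n\mu^2}{\sqrt3},\qquad\frac{2(1-k)}{\sqrt3},
\end{equation*}
respectively. These bounds add up to at most $(1.8+0.42j)\mu\leqslant1.5j\mu$. We use (\ref{b}), (\ref{prod}) and the inequality $|1-\E^{-s}|\leqslant|s|$ for $\RE s\geqslant0$. They show that $\tau_\wp(\iu k)$ changes by at most
\begin{equation*}
1.5\mu\prod_j(1+b_j)\sum_jjb_j\leqslant1.5\mu\cdot1.12\cdot0.105\cdot\frac{25}8<0.56\mu.
\end{equation*}
Both its values lie in the disk $|\tau-1|\leqslant0.12$, so its argument changes by less than $0.56\mu/0.88<0.64\mu$. The right-hand side of the second inequality in (\ref{contra}) is thus at most $0.64\mu+(1-k)/8<0.66\mu$. This contradicts (\ref{g}).
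\end{proof}

The proof of Theorem~\ref{thB} is complete.

\section{Eigenvalues near the threshold}

In this section we prove Theorem~\ref{thC}. Let $\wp=(-1)^{n-1}$ and $k=\sqrt{1-\mu^2}$. The left-hand side of (\ref{sec}) can be written as
\begin{equation*}
\Theta(\ell,\mu):=k\ell+\frac\pi2-\arcsin\mu+\sum_{j\geqslant2}(-1)^{j-1}\arcsin\frac kj-\frac1{2\iu}\ln\frac{\tau_\wp(\iu k)}{\tau_\wp(-\iu k)}.
\end{equation*}
By Lemma~\ref{lmAn} this function is holomorphic near $(\ell_n,0)$. By Theorem~\ref{thA}, $\Theta(\ell_n+\e,\mu_n(\e))=\pi n/2$ for small $\e$.

\begin{lemma}
Item 1 of Theorem~\ref{thC} holds.
\end{lemma}

\begin{proof}
We work at the point $(\ell_n,0)$, where $\p_\mu k=0$ and $\p_\mu\vk_j=0$ for $j\geqslant2$. By (\ref{drho}), $\p_\mu a_j=-2a_j/\vk_j$. With $H$ and $\tH$ as in the proof of Lemma~\ref{lmPhi}, we put
\begin{equation*}
\eta:=\frac{H(0)}{\tH(0)}=\frac{\tau_\wp^2(0)}{\tau_{-\wp}^2(0)},\qquad D:=\p_\mu H-\frac{H-\eta\tH}z.
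\end{equation*}
The function $D$ has no pole at zero and is a series of simple fractions as in (\ref{H}) with $c=0$. Its residue at $-\vk_j$ is
\begin{equation*}
\p_\mu h_j+\frac{h_j-\eta\widetilde h_j}{\vk_j}=a_j\Big(\p_\mu H-\frac{H-\eta\tH}{\vk_j}\Big)(\vk_j)=a_jD(\vk_j).
\end{equation*}
Hence $D=0$ by Lemma~\ref{lmH}. Now (\ref{W}) gives $\p_\mu\arg H(\iu)=-1+\eta|H(\iu)|^{-2}$, and so
\begin{equation*}
\p_\mu\Theta=-\eta|H(\iu)|^{-2},\qquad\p_\ell\Theta=|H(\iu)|^{-2}.
\end{equation*}
Therefore $\mu_1^{(n)}=1/\eta$. The asymptotics follows from $\tau_{\pm\wp}(0)=1\mp\wp\rho_*q_n+\Odr(q_n^2)$, see (\ref{b}).
\end{proof}

To prove item 2, we rescale the variables. By Lemma~\ref{lmAn}, as $n\to\infty$,
\begin{equation*}
\ell_n\Big(\Theta\Big(\ell_n+\frac\xi{\ell_n},\frac\zeta{\ell_n}\Big)-\Theta(\ell_n,0)\Big)\to\xi-\zeta-\frac{\zeta^2}2
\end{equation*}
uniformly on bounded subsets of $\mathbb C^2$, on which the left-hand side is holomorphic for large $n$. The modulus of the limit is at least $3$ for $|\xi|\leqslant1$, $|\zeta|=4$. By the Rouch\'e theorem, for large $n$ and $|\xi|\leqslant1$ the left-hand side has exactly two zeros in $|\zeta|<4$. Their sum $\Sigma_n(\xi)$ and the square of their difference $D_n(\xi)$ are holomorphic in $\xi$ and tend uniformly to $-2$ and $4(1+2\xi)$. Hence $D_n$ has exactly one zero $\xi_n$ in the unit disk, this zero is simple, and $\xi_n\to-1/2$.

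The zero that vanishes at $\xi=0$ is
\begin{equation*}
\ell_n\mu_n\Big(\frac\xi{\ell_n}\Big)=\frac{\Sigma_n(\xi)+\sqrt{D_n(\xi)}}2.
\end{equation*}
It is holomorphic for $|\xi|<|\xi_n|$ and has a branch point at $\xi_n$. Thus $R_n=|\xi_n|/\ell_n\sim1/(\pi n)=2d/(\pi^2n)$. Near $\xi=0$ it converges uniformly to $\sqrt{1+2\xi}-1$, which gives the asymptotics of the Taylor coefficients. Theorem~\ref{thC} is proved.

\section{Embedded eigenvalues}

In this section we prove Theorem~\ref{thD}. Its item 1 is contained in item 3 of Theorem~\ref{thA}.

\begin{lemma}\label{lmEmb}
If $k^2$ is an embedded eigenvalue of $\Op_\ell$, then $\ell>d/3$ and $k<16\ell/d$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thA}, $2p<k<2p+1$ with $p\geqslant1$. We put $k_j:=\sqrt{k^2-j^2}$. By (\ref{crit}) and (\ref{phase}) there are integers $n_j$ such that
\begin{equation}\label{nj}
\Phi_\wp(\ell,k,k_j)=n_jd,\qquad(n_j-1)d<k_j\ell<n_jd,\qquad j=0,2,\ldots,2p,
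\end{equation}
and $(-1)^{n_j}=-\vs_j$. The inequalities show that $n_j$ is positive and does not increase in $j$. Its parity alternates, so
\begin{equation*}
n_0>n_2>\ldots>n_{2p}\geqslant1.
\end{equation*}
Hence $n_0\geqslant p+1$ and $\ell>pd/(2p+1)\geqslant d/3$. For $p=1$ this also gives $k<3<16\ell/d$. For $p\geqslant2$ we have $n_0\geqslant n_4+2$, and therefore $d<(k-k_4)\ell<16\ell/k$.
\end{proof}

Since $\ell_1<d/3$ by Lemma~\ref{lmL1}, item 2 follows.

Let $J=2p+1\geqslant3$, $n\geqslant2$ and $\wp=(-1)^{n-1}$. By (\ref{phase}), for each $k\in[2p,2p+1]$ the equation $\Phi_\wp(\ell,k,k)=nd$ has a unique root $\ell=L_n(k)$, and $(n-1)d<kL_n(k)<nd$. By Lemma~\ref{lmAn} and the implicit function theorem, $L_n$ is real-analytic in $\mu=\vk_J$ on the closed segment $[0,\sqrt{2J-1}]$. We put
\begin{equation*}
\Psi_n:=\Phi_\wp\big(L_n(k),k,\sqrt{k^2-4p^2}\big).
\end{equation*}
This function is real-analytic in $\mu\in[0,\sqrt{2J-1})$. It tends to zero at the right endpoint, where $k\to2p$. Consequently it takes each positive value only finitely many times.

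By Lemma~\ref{lmEmb} and (\ref{nj}), only finitely many triples $(p,n_0,n_{2p})$ can occur for embedded eigenvalues with $\ell\leqslant L$. For each of them $\ell=L_{n_0}(k)$ and $\Psi_{n_0}=n_{2p}d>0$, which leaves finitely many pairs $(\ell,k)$. This proves item 3.

Finally, let $p=1$ and $2<k'<k''<3$, and let $n$ be odd. By (\ref{phase}),
\begin{equation*}
\Big|\Psi_n-nd\sqrt{1-4/k^2}\Big|<d.
\end{equation*}
For large $n$ the continuous function $\Psi_n$ therefore changes by more than $\pi$ as $k$ runs over $[k',k'']$. So it takes a value in $\pi\mathbb Z$ at some point $k$ of this segment. For this $k$, $\ell=L_n(k)$ and $\wp=1$, both equations (\ref{crit}) hold. Thus $k^2$ is an eigenvalue of $\Op_\ell$, where $\ell>(n-1)d/3$. This proves item 4 and completes the proof of Theorem~\ref{thD}.

\end{document}
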